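\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Set mappings from diameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.}
We give a short proof of a theorem of Komj\'ath and Shelah: consistently,
some finite-valued set mapping on the four-element subsets of $\omega_n$ has
only free sets of bounded finite size. The forcing does nothing but majorize
a given function on finite sets by a diameter, and it inherits its chain
condition from Cohen forcing. The same forcing gives their theorem on pairs
and infinite free sets.

\bigskip\noindent
A {\sl set mapping} is a function $f:[\kappa]^k\to[\kappa]^{<\tau}$ such that
$f(u)$ is always disjoint from $u$. A set $H\subseteq\kappa$ is {\sl free} if
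it misses $f(u)$ for all $u\in[H]^k$. By work of Kuratowski and Sierpi\'nski,
$\tau^{+k}$ is the least $\kappa$ on which every such mapping has a free set
with $k+1$ elements. On this cardinal there are even free sets of every finite
size if $k=2$ (Hajnal and M\'at\'e [4]), if $k=3$ (Hajnal), or if GCH holds
(Erd\H os and Hajnal); see [2] for these results. For $k=4$ and
$\kappa=\tau^{+n}$, Gillibert and Wehrung [3] obtain in ZFC free sets whose
size is doubly exponential in $n$. Komj\'ath and Shelah [5] showed that for
$k=4$ a finite upper bound $t_n$ is consistent. This is their main result,
attributed there to Shelah, and it is Theorem 1 below.

We know of two earlier proofs. In [5] a condition is a piece of the desired
mapping which omits a certain seven-point configuration. The finite
combinatorics therefore enters the proof of the chain condition, and a Ramsey
argument follows each of the $n$ extensions. Mohsenipour and Shelah [7], who
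also improved the bound, generate the mapping from functions on pairs. Their
ordering forbids an extension to enlarge the values generated so far, as does
the variant they credit to their referee. Closure, density and the chain
condition must all respect this restriction, and the chain condition depends
on the mapping built at the previous stage.

Here the forcing knows nothing about set mappings or free sets. It majorizes
an {\sl arbitrary} function on finite sets by a diameter (Claim 1). It is
ordered by reverse inclusion, and two conditions are compatible as soon as
they agree as functions. The mapping is defined once, after all the forcing,
and its values are small by counting (Claim 2). These two claims are our
contribution. Claim 1 also yields Theorem 2, for which [5] uses a second
forcing, with rank functions.

The other ingredients are borrowed. Forcing at $\tau^{+(n-1)},\dots,\tau$, in
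this order, is the scheme of [5], and is akin to Baumgartner's thinning out
[1]. The formula which turns functions on pairs into a set mapping is that of
[7]. The observation on seven points in Claim 3 is from [5]. No result of
these papers is assumed.

\head{Notation and Definitions.}
Write $\tau_i$ for $\tau^{+i}$, and $X$ for the family of finite subsets of
$\kappa$ with at least two elements. If $d$ assigns ordinals to the pairs
from some $B\in X$, the {\sl diameter} of $B$ is
$$
d(B)=\max\{d(e):e\in[B]^2\}.
$$
No triangle inequality is required. A {\sl fiber} of a function is the
preimage of a single value.

The symbol $a\to(b)^r_m$ says that each coloring of $[a]^r$ with $m$ colors
has a homogeneous set of size $b$. The symbol $a\to(b_0,b_1)^r$ says that each
coloring of $[a]^r$ by 0 and 1 has, for some $j<2$, a homogeneous set of color
$j$ and size $b_j$.

Besides Ramsey's theorem we use only textbook facts about forcing
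([6], Chapter VII). Let $\mu$ be regular. A $<\mu$-closed forcing adds no
sequences of ordinals of length $<\mu$, and if it is also $\mu^+$-c.c., it
preserves all cardinals and cofinalities. If $\mu^{<\mu}=\mu$, then among any
$\mu^+$ functions of size $<\mu$ with values in $\mu$, two agree on their
common domain. This last fact is the chain condition of Cohen forcing.

\medskip
As in [5], put $t_0=5$ and $t_1=7$, and let $t_{n+1}$ be minimal with
$t_{n+1}\to(t_n,7)^5$.

\head{Theorem 1.} (GCH)
{\sl Let $\tau$ be regular, $n<\omega$ and $\kappa=\tau^{+n}$. In some
cardinal preserving forcing extension there is a set mapping
$f:[\kappa]^4\to[\kappa]^{<\tau}$ without free sets of size $t_n$, while GCH
holds below $\tau$ and, if $n>0$, $2^\tau=\kappa$.}

\head{Proof.}
The only forcing we need is the following.

\head{Claim 1.}
{\sl Suppose that $\mu<\kappa$ is regular, $\mu^{<\mu}=\mu$ and
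$\kappa^\mu=\kappa$. For every $c:X\to\mu$ there is a $<\mu$-closed,
$\mu^+$-c.c.\ forcing which adds a function $d:[\kappa]^2\to\mu$ with
$$
d(B)\ge c(B)\qquad(B\in X)
$$
and makes $2^\mu=\kappa$.}

\head{Proof of Claim.}
A condition is a function $p:[s]^2\to\mu$, where $s\in[\kappa]^{<\mu}$, such
that $p(B)\ge c(B)$ for all $B\in X$ included in $s$. Stronger conditions are
larger functions. The union of a chain of fewer than $\mu$ conditions is a
condition, since $\mu$ is regular and the sets $B$ are finite.

Let $p$ and $q$ be conditions, on $s$ and $t$, which agree on their common
domain. Extend $p\cup q$ to $[s\cup t]^2$ by giving every new pair the value
$$
\sup\{c(B):B\in X,\ B\subseteq s\cup t\}<\mu .
$$
A subset of $s\cup t$ lies in $s$, lies in $t$, or includes a new pair, so the
result is a condition. Thus {\sl conditions which agree as functions are
compatible}, and the $\mu^+$-c.c.\ is inherited from Cohen forcing. Also, if a
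pair $e$ is not in the domain of $p$, then $p$ is compatible with the
condition $e\mapsto c(e)$. The union $d$ of the generic filter is therefore
defined on all of $[\kappa]^2$, and it satisfies the inequality.

It remains to compute $2^\mu$. There are $\kappa$ conditions, hence at most
$(\kappa^\mu)^\mu=\kappa$ nice names for subsets of $\mu$. Conversely, let
$\mu\le x<y<\kappa$, and let $p$ be a condition on a set $s$ containing $x$
and $y$. Pick $z\in\mu\setminus s$. Then $p$ is compatible with a condition on
$\{x,y,z\}$ which copies $p(\{x,y\})$ and gives distinct, sufficiently large
values to the other two pairs. By density, the functions $z\mapsto d(\{z,x\})$
from $\mu$ to $\mu$, for $\mu\le x<\kappa$, are pairwise distinct.
\done

\head{Claim 2.}
{\sl In some cardinal preserving extension with the cardinal arithmetic of the
Theorem there are functions $d_i:[\kappa]^2\to\tau_i$ $(i\le n)$ such that all
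fibers of
$$
B\mapsto\bigl(d_0(B),\dots,d_n(B)\bigr)\qquad(B\in X)
$$
have size $<\tau$.}

\head{Proof of Claim.}
We build models $V=V_n\subseteq V_{n-1}\subseteq\dots\subseteq V_0$ and
functions $d_i\in V_i$ such that the fibers of
$D_i(B)=(d_i(B),\dots,d_n(B))$ have size $<\tau_i$. To start, let
$d_n(e)=\max e$. This works because fewer than $\kappa$ finite sets have a
given maximum.

Let $i<n$. In $V_{i+1}$ the fibers of $D_{i+1}$ have size $\le\tau_i$, so some
$c:X\to\tau_i$ is one-to-one on each of them. The earlier forcings were
$<\tau_{i+1}$-closed, so $\tau_i^{<\tau_i}=\tau_i$ and
$\kappa^{\tau_i}=\kappa$ still hold. Claim 1, with $\mu=\tau_i$, gives $V_i$
and $d_i$. A fiber of $D_i$ lies within a fiber of $D_{i+1}$, and $d_i$ has a
constant value $\delta<\tau_i$ on it. Hence $c$ maps it one-to-one into
$\delta+1$, and its size is $<\tau_i$.

Every step preserves cardinals and is $<\tau$-closed, so GCH survives below
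$\tau$. If $n>0$, the last step makes $2^\tau=\kappa$.
\done

In this extension, let $f(u)$ consist of the points which can be added to
$u\in[\kappa]^4$ without changing any diameter:
$$
f(u)=\{x\in\kappa\setminus u:\ d_i(u\cup\{x\})=d_i(u)\text{ for all }i\le n\}.
$$
The sets $u\cup\{x\}$ with $x\in f(u)$ belong to a single fiber, so
$|f(u)|<\tau$.

\head{Claim 3.}
{\sl No set of size $t_n$ is free for $f$.}

\head{Proof of Claim.}
Suppose that $A$ is such a set. For $B\in[A]^5$ let $B^-$ be $B$ without its
middle element. As $A$ is free, we can color $B$ by an $i$ with
$d_i(B^-)\ne d_i(B)$. Here $i<n$, because $B^-$ and $B$ have the same maximum.
For $n=0$ this is already a contradiction.

For $n\ge1$ we have $t_n\to(7)^5_n$, as one sees by induction, merging all
colors but one. So some $C\in[A]^7$ is homogeneous, say in color $i$. Take a
pair $e\subseteq C$ with $d_i(e)=d_i(C)$. One of the three middle elements of
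$C$, say $x$, is not in $e$. Choose two elements of $C$ below $x$ and two above
$x$ so that these four include $e$. Together with $x$ they form a set $B$ with
$e\subseteq B^-\subseteq B\subseteq C$. Then $d_i(B^-)=d_i(B)$, so $B$ does
not have color $i$.
\done

This proves Theorem 1.
\done

\head{Remark.}
The coloring used in [7] shows that the same $f$ has no free set of size $N$ if
$N\to(5)^3_{3^n}$, so the improved bound of that paper follows as well. Color
each triple by recording, for every $i<n$, the position of a pair which attains
its $d_i$-diameter. On a homogeneous set $x_0<\dots<x_4$ each diameter is
attained at $\{x_0,x_1\}$, $\{x_0,x_4\}$ or $\{x_3,x_4\}$. Hence
$x_2\in f(\{x_0,x_1,x_3,x_4\})$.

\bigskip
We now derive the second theorem of [5] from Claim 1.

\head{Theorem 2.} (GCH)
{\sl Let $\tau$ be regular and $\kappa<\tau^{+\omega}$. In some cardinal
preserving forcing extension there is a set mapping
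$f:[\kappa]^2\to[\kappa]^{<\tau}$ all of whose free sets are finite.}

\head{Proof.}
A set mapping can be restricted to a subset, so we may take $\kappa=\tau_n$.
We first need a ZFC fact, for which no novelty is claimed. Its proof is the
Kuratowski--Sierpi\'nski induction; compare the case $\kappa=\tau^+$ in [5].

\head{Claim 4.}
{\sl For each $m<\omega$ there is a function
$g:[\tau_m]^{<\omega}\to[\tau_m]^{<\tau}$, monotone under inclusion, with the
following property in every forcing extension. If $x_0,x_1,\dots$ is an
infinite sequence in $\tau_m$, then $x_k\in g(\{x_{k+1},\dots,x_l\})$ for some
$k<l$.}

\head{Proof of Claim.}
Every infinite sequence of ordinals has an infinite nondecreasing subsequence.
For monotone $g$ it is therefore enough to consider nondecreasing sequences.
If $m=0$, take $g(B)=\bigcup_{\beta\in B}(\beta+1)$.

Given $g$ for $m$, fix injections $\pi_\beta:\beta+1\to\tau_m$ for
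$\beta<\tau_{m+1}$. For finite $B\subseteq\tau_{m+1}$ put
$$
B'=\{\pi_\beta(\alpha):\alpha,\beta\in B,\ \alpha\le\beta\},\qquad
g'(B)=\bigcup_{\beta\in B}\pi_\beta^{-1}[g(B')].
$$
Then $g'$ is monotone and its values have size $<\tau$. If
$x_0\le x_1\le\cdots$ are in $\tau_{m+1}$, let $y_k=\pi_{x_{k+1}}(x_k)$. There
are $k<l$ with $y_k\in g(\{y_{k+1},\dots,y_l\})$, and then
$x_k\in g'(\{x_{k+1},\dots,x_{l+1}\})$.
\done

Fix $g$ for $m=n$. We again build $V=V_n\subseteq\dots\subseteq V_0$, now with
set mappings $f_i:[\kappa]^2\to[\kappa]^{<\tau_i}$ in $V_i$. Let
$f_n(e)=\{x:x<\min e\}$. For $i<n$, choose in $V_{i+1}$ injections
$j_e:f_{i+1}(e)\to\tau_i$ and put
$$
c(B)=\sup\{j_e(x):e\in[B]^2,\ x\in g(B)\cap f_{i+1}(e)\}.
$$
This is below $\tau_i$, as $|g(B)|<\tau$. Claim 1 applies with $\mu=\tau_i$,
just as in Claim 2, and gives $V_i$ and $d_i$. Let
$$
f_i(e)=\{x\in f_{i+1}(e):j_e(x)\le d_i(e)\},
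$$
a set of size $<\tau_i$. If $B\in X$ and $e$ is a pair attaining its
$d_i$-diameter, then $d_i(e)\ge c(B)$, and so
\begin{equation*}
g(B)\cap f_{i+1}(e)\subseteq f_i(e).\tag{$*$}
\end{equation*}

\head{Claim 5.}
{\sl In $V_0$, every free set for $f_0$ is finite.}

\head{Proof of Claim.}
Any $x<y<z$ in a free set satisfy
$x\in f_{i+1}(\{y,z\})\setminus f_i(\{y,z\})$ for some $i<n$. If the set is
infinite, Ramsey's theorem gives $x_0<x_1<\cdots$ in it on whose triples $i$ is
constant. By Claim 4, $x_k\in g(B)$ for some $B=\{x_{k+1},\dots,x_l\}$, and by
monotonicity we may assume $|B|\ge2$. Now
$x_k\in f_{i+1}(e)\setminus f_i(e)$ for every $e\in[B]^2$, contrary to $(*)$.
\done

Thus $f=f_0$ is as required.
\done

\bigskip
\begin{center}{\bf References}\end{center}

\begin{itemize}
\item[{[1]}] J.~E.~Baumgartner: Almost-disjoint sets, the dense set problem and
the partition calculus, {\sl Annals of Mathematical Logic} {\bf 9} (1976),
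401--439.

\item[{[2]}] P.~Erd\H os, A.~Hajnal, A.~M\'at\'e, R.~Rado: {\sl Combinatorial
Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

\item[{[3]}] P.~Gillibert, F.~Wehrung: An infinite combinatorial statement with
a poset parameter, {\sl Combinatorica} {\bf 31} (2011), 183--200.

\item[{[4]}] A.~Hajnal, A.~M\'at\'e: Set mappings, partitions, and chromatic
numbers, in: {\sl Logic Colloquium '73}, North-Holland, 1975, 347--379.

\item[{[5]}] P.~Komj\'ath, S.~Shelah: Two consistency results on set mappings,
{\sl Journal of Symbolic Logic} {\bf 65} (2000), 333--338.

\item[{[6]}] K.~Kunen: {\sl Set Theory. An Introduction to Independence
Proofs}, North-Holland, 1980.

\item[{[7]}] S.~Mohsenipour, S.~Shelah: Set mappings on 4-tuples,
{\sl Notre Dame Journal of Formal Logic} {\bf 59} (2018), 405--416.
\end{itemize}

\end{document}
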